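\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\V}{\mathscr{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ten}{\otimes}
\newcommand{\e}{\epsilon}
\newcommand{\Set}{\mathrm{Set}}

\title{Free cocompletions of enriched indexed categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

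\begin{abstract}
We determine exactly which classes of weighted colimits can be freely adjoined to categories enriched in an indexed monoidal category $\V$. The weights may have any size, and $\V$ need not be symmetric, closed, complete or cocomplete; we ask only that discrete $\V$-categories exist. This yields necessary and sufficient conditions on $\V$ for Shulman's cocompletion theorem. Over the usual bases it identifies a largest free cocompletion, which in general is strictly larger than the category of small presheaves. We also characterize free cocompletions among KZ doctrines, with no density hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A theorem saying that presheaves form a free cocompletion normally carries restrictions of two kinds.
\begin{itemize}
\item The \emph{base} of enrichment should be closed and have enough limits and colimits, so that one can compute with presheaves.
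\item The \emph{weights} should be small, so that those limits and colimits suffice.
\end{itemize}
Shulman~\cite[\S10]{shulman} proved such a theorem for categories enriched in an $\bS$-indexed monoidal category $\V$, a setting which contains enriched, internal and indexed categories. He assumes that $\V$ is a $\kappa$-complete and $\kappa$-cocomplete \emph{indexed cosmos}: it is closed symmetric monoidal, with fiberwise $\kappa$-small limits and colimits and with indexed products and coproducts. He concludes that every $\V$-category $A$ has a fully faithful Yoneda embedding $A\to\cP_\kappa A$ which is universal among $\V$-functors into $\kappa$-cocomplete $\V$-categories.

In this paper we replace both restrictions by one condition that is necessary as well as sufficient. Call a presheaf $J$ \emph{tame} if the hom-objects from $J$ to all other presheaves exist, and $J$ can be pushed forward along every $\V$-functor. Say that $\V$ \emph{has discrete categories} if it has initial objects and equality predicates compatible with $\ten$. Every indexed cosmos has these, and for an ordinary monoidal category the requirement is just an initial object preserved by $\ten$. By a \emph{free cocompletion} we mean a fully faithful $\V$-functor with the usual 2-categorical universal property; no relation to presheaves is presupposed.

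\begin{thm}\label{thm:main}
Let $\V$ be any $\bS$-indexed monoidal category and $\Phi$ any class of weights.
\begin{enumerate}
\item\label{m1} If the weights in $\Phi$ are tame, then every $\V$-category has a free $\Phi$-cocompletion, namely the closure of the representable presheaves under $\Phi$-colimits.
\end{enumerate}
Suppose now that $\V$ has discrete categories.
\begin{enumerate}\setcounter{enumi}{1}
\item\label{m2} Conversely, if every $\V$-category has a free $\Phi$-cocompletion, then the weights in $\Phi$ are tame. Thus the tame presheaves form the largest free cocompletion.
\item\label{m3} Free $\kappa$-cocompletions exist if and only if $\V$ is right closed, has fiberwise $\kappa$-small limits and colimits, and has products and coproducts along projections, with these colimits and coproducts preserved by each $L\ten-$.
\item\label{m4} Suppose the conditions in~\ref{m3} hold when $\kappa$ is the size $\infty$ of the universe, and the fibers of $\V$ are locally small, well-powered and co-well-powered. Then a presheaf on a $\V$-category with at most $\infty$ objects is tame if and only if it is an epimorphic quotient of a small presheaf.
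\item\label{m5} A KZ doctrine on $\V$-categories which has fully faithful units and preserves fully faithful $\V$-functors is the free cocompletion under some class of weights. The converse holds if $\V$ is right closed.
\end{enumerate}
\end{thm}

Shulman's theorem is contained in the ``if'' half of~\ref{m3}. We give examples showing that the hypothesis of discrete categories in~\ref{m2}, the bound on objects in~\ref{m4}, and the two conditions on the doctrine in~\ref{m5} cannot be omitted.

\subsection{Some remarks about the method.}

The usual way to identify an abstract cocompletion of $A$ is to map it into $\V^{\mathrm{op}}$, or into a presheaf category already known to be cocomplete. We cannot do this, since the existence of such test categories is among the things to be proved. Instead we attach a few objects to $A$, so that a given presheaf or morphism of presheaves becomes part of the composition law of a new $\V$-category, and we test against \emph{its} cocompletion. Parts~\ref{m2} and~\ref{m5} both rest on this device. In each case the last step is a form of the classical argument which obtains an initial object from a cone over an identity functor~\cite[\S X.1]{maclane}.

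\subsection{Historical remarks.}

Over a complete and cocomplete closed symmetric monoidal category, free cocompletions of large categories go back to Lindner~\cite{lindner} (see also~\cite{dl}), and those for a class of small weights to Kelly~\cite[\S5.7]{kelly}. In the enriched indexed setting they were studied by Shulman~\cite{shulman} and Bunge~\cite{bunge}. The most general existence results known to us are the formal ones of Koudenburg~\cite{koudenburg} and of Arkor and McDermott~\cite{am}, which give sufficient conditions for a presheaf object in an (augmented) virtual equipment to be a free cocompletion. In particular, Arkor and McDermott construct free $\Phi$-cocompletions, inside the small presheaves, when the base is a locally complete and locally cocomplete bicategory with right lifts and $\Phi$ consists of colimit-small weights.

Our proof of~\ref{m1} is Kelly's closure argument, arranged so as to need nothing of $\V$, and it overlaps with these formal results. The main contribution is in~\ref{m2}--\ref{m5}. To our knowledge these are new even for enrichment in an ordinary monoidal category.

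The presheaves in~\ref{m4} are, for $\V=\Set$, Freyd's \emph{petty} ones~\cite{freyd}. That part is akin to the theorem of Freyd and Street~\cite{fs} that a locally small category with a locally small presheaf category is essentially small. The closest predecessor of~\ref{m5} is due to Power, Cattani and Winskel~\cite{pcw}. Over a biclosed, complete and cocomplete monoidal category, they characterize the free cocompletion 2-monads on small enriched categories as the \emph{dense} KZ monads. Here density is a conclusion. Related work includes Stubbe's on full subdoctrines of the presheaf doctrine over a quantaloid~\cite{stubbe}, and Walker's on KZ doctrines with fully faithful units~\cite{walker}.

\subsection{Outline of the paper.}

In \S\ref{sec:stages} we recall $\V$-categories and their colimits, in a notation that uses only the fiberwise tensor product. In \S\ref{sec:psh} we define tame weights and prove~\ref{m1}. The test categories are built in \S\ref{sec:collages} and used in \S\ref{sec:nec} to prove~\ref{m2}. We then make tameness explicit, for small weights in \S\ref{sec:closed} and for large ones in \S\ref{sec:large}, which gives~\ref{m3} and~\ref{m4}. Finally, \S\ref{sec:kz} proves~\ref{m5}.

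\section{$\V$-categories, stage by stage}\label{sec:stages}

Let $\bS$ have finite products, and let $\V$ be a pseudofunctor from $\bS^{\mathrm{op}}$ to monoidal categories and strong monoidal functors. We write $\ten$ and $\I$ for the monoidal structure of any fiber $\V^X$. After replacing $\V$ by an equivalent pseudofunctor, we may treat all coherence isomorphisms as identities.

Fix an inaccessible cardinal $\infty$, and call a set \emph{small} if its cardinality is less than $\infty$. The category $\bS$, the fibers of $\V$ and all $\V$-categories are built from sets, which need not be small. The letter $\kappa$ denotes an infinite regular cardinal, possibly $\infty$.

We call objects of $\bS$ \textbf{stages}. A stage \textbf{later} than $X$ is an object $U$ with a specified morphism $U\to X$, possibly the identity. Anything given at stage $X$ is reindexed to later stages without change of notation.

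Recall from~\cite[\S5]{shulman} that a (large) \textbf{$\V$-category} $A$ has objects $a$ with extents $\e a\in\bS$, hom-objects in $\V^{\e b\times\e a}$, and an associative and unital composition. It is \textbf{$\kappa$-small} if it has fewer than $\kappa$ objects. An \textbf{element} of $A$ at stage $U$ is an object $a$ together with a morphism $U\to\e a$. We identify an object $a$ with its generic element $(a,1_{\e a})$. By reindexing the hom-objects, the elements at stage $U$ form a $\V^U$-enriched category $A^U$, with composition
\[ A(b,c)\ten A(a,b)\to A(a,c). \]

By a \textbf{family} at stage $X$ we mean an assignment of an object or morphism of $\V^U$ to each later stage $U$ and each list of elements $a_1,\dots,a_n$ at stage $U$, commuting with reindexing. A family amounts to its values on generic elements, at the stages $X\times\e a_1\times\dots\times\e a_n$, and equations between families can be checked there. In the same way, a $\V$-functor amounts to $\V^U$-functors $A^U\to B^U$ commuting with reindexing, and similarly for $\V$-natural transformations. A fully faithful $\V$-functor which is essentially surjective at every stage is an equivalence.

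Given $s\colon K\to A(a,b)$ and $t\colon L\to A(b,c)$, we write $t\cdot s\colon L\ten K\to A(a,c)$ for their composite. This operation is associative and is preserved by $\V$-functors.

\begin{defn}
A \textbf{presheaf} or \textbf{weight} on $A$ at stage $X$ is a family of objects $P(a)$ with an associative and unital family of actions $P(a)\ten A(a',a)\to P(a')$. A \textbf{copresheaf} $N$ has instead actions $A(a,a')\ten N(a)\to N(a')$. For presheaves $P,Q$ at the same stage, $\Hom(P,Q)$ is the set of families $P(a)\to Q(a)$ commuting with the actions.
\end{defn}

If $P$ is a presheaf on $A$ at stage $X$, so is $L\ten P$ for any $L\in\V^X$. We write $Pf$ for the restriction of $P$ along a $\V$-functor $f$.

\begin{defn}
Let $P,Q$ be presheaves on $A$ at stage $X$. A \textbf{hom} $[P,Q]$ is an object of $\V^X$ with a morphism $[P,Q]\ten P\to Q$ which induces bijections
\[ \V^U(L,[P,Q])\cong\Hom(L\ten P,Q) \]
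for all later stages $U$ and all $L\in\V^U$.
\end{defn}

Evaluation at the identity of $a$ gives a bijection $\Hom(L\ten A(-,a),Q)\cong\V^U(L,Q(a))$, whose inverse is given by the action of $Q$. This is the Yoneda lemma: $[A(-,a),Q]\cong Q(a)$.

\begin{defn}
Let $J$ be a weight on $B$ at stage $X$, and let $f\colon B\to C$. A \textbf{cocone} with vertex $c\in C^U$ and parameter $L\in\V^U$, where $U$ is later than $X$, is a morphism $L\ten J\to C(f-,c)$. A cocone $\lambda\colon J\to C(f-,\ell)$ at stage $X$ is \textbf{colimiting} if every cocone is $t\cdot\lambda$ for a unique $t\colon L\to C(\ell,c)$. We then write $\ell=J*f$.
\end{defn}

Equivalently, $\lambda$ exhibits each $C(\ell,c)$ as $[J,C(f-,c)]$.

\begin{rmk}\label{rmk:compare}
In the language of~\cite{shulman}, a presheaf on $B$ at stage $X$ is a profunctor from the discrete $\V$-category $\delta X$ to $B$, and $[P,Q]$ is the fiberwise form of the right hom $P\rhd Q$. Under the hypotheses of Shulman's theorem, with $B$ $\kappa$-small, both are computed by the equalizer~\eqref{eq:end} below, so our colimits are his. He also allows profunctors with arbitrary domain as weights, but shows that the resulting colimits are computed one object of the domain at a time~\cite[\S9]{shulman}.
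\end{rmk}

\begin{rmk}\label{rmk:natural}
We will meet several bijections depending on a stage, a parameter $L$, and a target which is an element $c$ or a presheaf $Q$. We call them \textbf{natural} if they commute with reindexing and with composition by any $K\to C(c,c')$, respectively $K\ten Q\to Q'$; this changes the parameter to $K\ten L$. A natural bijection out of $\V^U(L,C(\ell,c))$ or $\Hom(L\ten W,Q)$ is given by composing with the image of the identity. So a universal property can be established by a chain of natural bijections.
\end{rmk}

\begin{defn}\label{def:free}
Let $\Phi$ be a class of weights. A $\V$-category is \textbf{$\Phi$-cocomplete} if it has all colimits weighted by members of $\Phi$, and a $\V$-functor is \textbf{$\Phi$-cocontinuous} if it preserves them. A \textbf{free $\Phi$-cocompletion} of $A$ is a fully faithful $\V$-functor $y\colon A\to FA$, with $FA$ $\Phi$-cocomplete, such that for each $\Phi$-cocomplete $C$, restriction along $y$ is an equivalence from the category of $\Phi$-cocontinuous $\V$-functors $FA\to C$ to that of all $\V$-functors $A\to C$. When $\Phi$ consists of all weights on $\kappa$-small $\V$-categories, we speak of a \textbf{free $\kappa$-cocompletion}.
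\end{defn}

\section{Presheaf $\V$-categories}\label{sec:psh}

In this section $\V$ remains arbitrary.

\begin{defn}\label{def:tame}
A weight $J$ on $B$ at stage $X$ is \textbf{tame} if the following hold.
\begin{itemize}
\item[(T1)] The hom $[J,Q]$ exists for every presheaf $Q$ on $B$ at every later stage.
\item[(T2)] Every $\V$-functor $f\colon B\to C$ admits a \textbf{pushforward} of $J$. This is a presheaf $f_!J$ on $C$ at stage $X$, with a morphism $\eta\colon J\to(f_!J)f$ which induces bijections
\[ \Hom(L\ten f_!J,Q)\cong\Hom(L\ten J,Qf) \]
for all $L$ and all presheaves $Q$ on $C$, at all later stages.
\end{itemize}
\end{defn}

When $\V$ is right closed and has discrete categories, this just says that $\V$ has $J$-weighted limits and colimits; see Corollary~\ref{cor:closedtame}.

\begin{lem}
Representable presheaves are tame. Tameness is preserved by isomorphism, reindexing and pushforward.
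\end{lem}
\begin{proof}
The Yoneda lemma gives $[B(-,b),Q]\cong Q(b)$ and $f_!B(-,b)\cong C(-,fb)$. Stability under isomorphism and reindexing is built into the definition. For pushforwards we have $[f_!J,Q]\cong[J,Qf]$ and $g_!f_!J\cong(gf)_!J$.
\end{proof}

\begin{defn}
The $\V$-category $\cP A$ has as objects the tame presheaves on $A$, the extent of each being its stage. Its hom-objects are the homs $[P,Q]$, formed at the product of the two stages. Composition corresponds to $[Q,R]\ten[P,Q]\ten P\to[Q,R]\ten Q\to R$.
\end{defn}

The representables define a fully faithful $\V$-functor $y\colon A\to\cP A$, and $P=P*y$ for each tame $P$. Any presheaf $Q$ on $A$, tame or not, gives a presheaf $[-,Q]$ on $\cP A$ with $[y-,Q]\cong Q$. Any $f\colon A\to C$ gives a $\V$-functor $f_!\colon\cP A\to\cP C$ with $[f_!-,Q]\cong[-,Qf]$. Its action on homs corresponds to $[P,P']\ten P\to P'\to(f_!P')f$.

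\begin{lem}\label{lem:ran}
For presheaves $R$ on $\cP A$ and $Q$ on $A$ at the same stage, restriction along $y$ is a bijection $\Hom(R,[-,Q])\cong\Hom(Ry,Q)$.
\end{lem}
\begin{proof}
Given $u\colon Ry\to Q$, the composites
\[ R(P)\ten P(a)\cong R(P)\ten[ya,P]\to R(ya)\xrightarrow{u}Q(a) \]
define a family $R(P)\to[P,Q]$. It is a morphism of presheaves by associativity of the action on $R$, and it extends $u$ by unitality. Any extension of $u$ must be this one, because it commutes with the action of $[ya,P]$.
\end{proof}

\begin{prop}\label{prop:colim}
Let $J$ be a tame weight on $B$ and let $d\colon B\to\cP A$. Then there is a tame presheaf $W$ on $A$ with natural bijections
\begin{equation}\label{eq:colim}
\Hom(L\ten W,Q)\cong\Hom(L\ten J,[d-,Q])
\end{equation}
for all presheaves $Q$ on $A$, tame or not. In particular $W=J*d$. This colimit is preserved by $f_!$ for every $f\colon A\to C$.
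\end{prop}
\begin{proof}
Put $W=(d_!J)y$. By Lemma~\ref{lem:ran} and (T2),
\[ \Hom(L\ten W,Q)\cong\Hom(L\ten d_!J,[-,Q])\cong\Hom(L\ten J,[d-,Q]). \]
This is~\eqref{eq:colim}. It shows that $[J,[d-,Q]]$ is a hom $[W,Q]$, so $W$ satisfies (T1). Given $f\colon A\to C$, construct $W'$ in the same way from $J$ and $f_!d$. Then
\begin{align*}
\Hom(L\ten W',Q)&\cong\Hom(L\ten J,[f_!d-,Q])\\
&\cong\Hom(L\ten J,[d-,Qf])\cong\Hom(L\ten W,Qf).
\end{align*}
Hence $W'=f_!W$, which proves both (T2) and the last claim.
\end{proof}

For a class $\Phi$ of tame weights, let $\Phi A$ be the smallest full sub-$\V$-category of $\cP A$ that contains the representables and is closed under isomorphism, reindexing and $\Phi$-colimits. If $\Phi$ contains all tame weights on $A$, then $\Phi A=\cP A$, since $P=P*y$.

\begin{thm}\label{thm:exist}
If $\Phi$ is a class of tame weights, then $y\colon A\to\Phi A$ is a free $\Phi$-cocompletion, for every $A$. The $\Phi$-cocontinuous extension of $f\colon A\to C$ sends $P$ to $P*f$.
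\end{thm}
\begin{proof}
By Proposition~\ref{prop:colim}, $\Phi A$ is $\Phi$-cocomplete. Let $C$ be $\Phi$-cocomplete and $f\colon A\to C$. Let $G\subseteq\cP A$ consist of those $P$ for which $P*f$ exists. It is closed under isomorphism and reindexing, and contains the representables since $ya*f=fa$. Choosing colimits gives a $\V$-functor $\bar f\colon G\to C$, whose action on homs corresponds to the cocones
\[ [P,P']\ten P\to P'\to C(f-,P'*f). \]
By construction $C(\bar f-,c)\cong[-,C(f-,c)]$ as presheaves on $G$.

Let $J\in\Phi$ be a weight on $B$, and let $d\colon B\to G$. Taking $Q=C(f-,c)$ in~\eqref{eq:colim} gives natural bijections
\[ \Hom\big(L\ten(J*d),C(f-,c)\big)\cong\Hom\big(L\ten J,C(\bar fd-,c)\big)\cong\V^U\big(L,C(J*\bar fd,c)\big). \]
Thus $J*d$ lies in $G$, and $\bar f$ preserves this colimit. So $\Phi A\subseteq G$, and $\bar f$ restricts to a $\Phi$-cocontinuous $\V$-functor on $\Phi A$. The construction is functorial in $f$, and $\bar fy\cong f$ naturally in $f$.

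Conversely, let $g\colon\Phi A\to C$ be $\Phi$-cocontinuous. The cocones $P\cong[y-,P]\to C(gy-,gP)$ induce a transformation $\overline{gy}\Rightarrow g$, naturally in $g$. The presheaves at which it is invertible include the representables. They are closed under isomorphism and reindexing, and also under $\Phi$-colimits, since both $\V$-functors preserve these. Hence it is invertible, and $f\mapsto\bar f$ is an inverse equivalence to restriction.
\end{proof}

\section{Collages}\label{sec:collages}

For the converse we need to attach new objects to a $\V$-category. This calls for empty hom-objects, and for hom-objects containing only identities. The latter are Lawvere's equality predicates~\cite{lawvere}.

\begin{defn}\label{def:discrete}
We say $\V$ \textbf{has discrete categories} if the following hold.
\begin{enumerate}
\item\label{d1} Each fiber has an initial object $0$, preserved by reindexing and by tensoring on either side.
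\item\label{d2} For each $X$ there are an object $E_X\in\V^{X\times X}$ and a morphism $\I\to\Delta^*E_X$ such that, for all $Y$ and all $L,R,Z\in\V^{Y\times X\times X}$, restriction to the diagonal gives a bijection
\[ \V^{Y\times X\times X}(L\ten E_X\ten R,Z)\cong\V^{Y\times X}(\Delta^*L\ten\Delta^*R,\Delta^*Z). \]
\end{enumerate}
\end{defn}

If $\V$ has indexed coproducts preserved by $\ten$, then~\ref{d2} holds with $E_X=\Delta_!\I$. If $\bS$ is the terminal category, it holds trivially.

\begin{defn}
Suppose $\V$ has discrete categories, and let $P$ be a presheaf on $A$ at stage $X$. The \textbf{collage} $A[P]$ contains $A$ as a full sub-$\V$-category and has one further object $z$, of extent $X$, with
\[ A[P](a,z)=P(a),\qquad A[P](z,a)=0,\qquad A[P](z,z)=E_X. \]
The identity of $P$ is the \textbf{tautological cocone} $\tau\colon P\to A[P](-,z)|_A$.
\end{defn}

This is a special case of the collage of a profunctor~\cite{street}. There is a dual construction for a copresheaf $N$, in which the hom-object from $z$ to $a$ is $N(a)$.

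\begin{lem}\label{lem:collage}
$A[P]$ is a $\V$-category. To give a $\V$-functor $A[P]\to C$ is to give a $\V$-functor $f\colon A\to C$, an element $c\in C^X$ and a cocone $P\to C(f-,c)$, namely the images of $A$, $z$ and $\tau$.
\end{lem}
\begin{proof}
The identity of $z$ is $\I\to\Delta^*E_X$. The composite of $P(a)$ with $A(a',a)$ is the action. Composition with a left factor $E_X$ is the unique morphism which restricts to the identity on the diagonal. The remaining composites, outside $A$, have initial domain.

Check the axioms on generic elements. An axiom with a factor $0$ in its domain is trivial. An axiom with a factor $E_X$ in its domain may be restricted to the diagonal, once for each such factor, and then both sides agree. What is left are the axioms for $A$ and $P$, and a unit law that holds by definition. For a $\V$-functor, the action on $E_X$ is forced by preservation of identities, and the same reduction leaves only the axioms for $f$ and for a cocone.
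\end{proof}

\begin{rmk}\label{rmk:strict}
If $y\colon A\to F$ is fully faithful, we may replace $F$ by an equivalent $\V$-category whose objects are those of $A$ together with those of $F$, so that $y$ becomes a full inclusion. A $\V$-functor $G\colon F\to C$ with $G|_A\cong g$ can then be altered on the objects of $A$ to an isomorphic one with $G|_A=g$. We will always take units to be inclusions, and extensions to be strict in this sense.
\end{rmk}

\section{Necessity of tameness}\label{sec:nec}

Throughout this section $\V$ has discrete categories, and every $\V$-category $C$ has a free $\Phi$-cocompletion $C\subseteq FC$. ``Cocontinuous'' will mean $\Phi$-cocontinuous. Two cocontinuous $\V$-functors from $FC$ to a $\Phi$-cocomplete $\V$-category which agree on $C$ are related by an isomorphism that is the identity on $C$. Fix a weight $J\in\Phi$ on $B$ at stage $X$.

\begin{lem}\label{lem:T1}
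$J$ satisfies \textup{(T1)}.
\end{lem}
\begin{proof}
Given $Q$, put $E=F(B[Q])$, and let $\ell$ be the $J$-weighted colimit of the inclusion $B\to E$. Since $E(-,z)|_B=Q$, the object $E(\ell,z)$ is a hom $[J,Q]$.
\end{proof}

Now fix $f\colon B\to C$ and a colimiting cocone $\lambda\colon J\to FC(f-,\ell)$. Our candidate for $f_!J$ is
\[ W=FC(-,\ell)|_C. \]
Write $\omega$ for the identity of $W$, regarded as a cocone with vertex $\ell$, and $\eta\colon J\to Wf$ for $\lambda$, regarded as a morphism of presheaves. For any morphism or cocone $\gamma$ with domain $L\ten W$, let $\gamma\eta$ denote its restriction to $L\ten J$. Thus $\omega\eta=\lambda$.

The difficulty is that we know about maps out of $\ell$, whereas $W$ consists of maps into it. The following lemma connects the two.

\begin{lem}\label{lem:factor}
Let $E$ be $\Phi$-cocomplete and $G\colon FC\to E$ cocontinuous. Then every cocone $\gamma\colon W\to E(G-,e)|_C$ at stage $X$ equals $s\cdot G\omega$ for some $s\colon\I\to E(G\ell,e)$.
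\end{lem}
\begin{proof}
We treat the universal case first. Let $C'=C[W]$, with new object $w$ and tautological cocone $\tau$. Let $H\colon FC\to FC'$ be a cocontinuous extension of the inclusion. Since $H\lambda$ is colimiting, there is $\sigma\colon\I\to FC'(H\ell,w)$ satisfying the first of the equations
\begin{equation}\label{eq:sigma}
\sigma\cdot H\lambda=\tau\eta,\qquad\qquad \sigma\cdot H\omega=\tau\circ\rho.
\end{equation}
The second defines a morphism $\rho\colon W\to W$, because $FC'(-,w)|_C=W$. We claim that $\rho=1$.

By Lemma~\ref{lem:collage}, $\omega$ determines a $\V$-functor $C'\to FC$. Extend it to a cocontinuous $K\colon FC'\to FC$, so that $Kw=\ell$ and $K\tau=\omega$. There is an isomorphism $\theta\colon1\cong KH$ which is the identity on $C$. By its naturality, $KH\omega=\theta_\ell\cdot\omega$ and $KH\lambda=\theta_\ell\cdot\lambda$. Applying $K$ to~\eqref{eq:sigma} therefore gives
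\[ K\sigma\cdot\theta_\ell\cdot\lambda=\lambda,\qquad\qquad K\sigma\cdot\theta_\ell\cdot\omega=\omega\circ\rho. \]
As $\lambda$ is colimiting, the first equation says that $K\sigma\cdot\theta_\ell$ is the identity of $\ell$. The second then says $\rho=1$. Thus $\sigma\cdot H\omega=\tau$.

In general, $\gamma$ determines a $\V$-functor $C'\to E$, with a cocontinuous extension $K'\colon FC'\to E$. There is an isomorphism $\theta'\colon G\cong K'H$ which is the identity on $C$, and
\[ \gamma=K'\tau=K'\sigma\cdot K'H\omega=(K'\sigma\cdot\theta'_\ell)\cdot G\omega.\qedhere \]
\end{proof}

\begin{prop}\label{prop:T2}
The morphism $\eta$ exhibits $W$ as $f_!J$.
\end{prop}
\begin{proof}
Let $U$ be later than $X$, let $L\in\V^U$, and let $Q$ be a presheaf on $C$ at stage $U$. We must show that $u\mapsto u\eta$ is a bijection $\Hom(L\ten W,Q)\to\Hom(L\ten J,Qf)$.

For surjectivity, put $E=F(C[Q])$ and let $G\colon FC\to E$ be a cocontinuous extension of the inclusion. A morphism $\phi\colon L\ten J\to Qf$ is a cocone in $E$ with vertex $z$. So $\phi=t\cdot G\lambda$ for some $t\colon L\to E(G\ell,z)$. Then $u=t\cdot G\omega$ is a morphism $L\ten W\to Q$ with $u\eta=\phi$.

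For injectivity, suppose $u_1\eta=u_2\eta$. Form $C''$ by adjoining to $C$ two objects $w_1,w_2$ of extent $X$, each as in $C[W]$, with hom-objects $0$ between them. Let $\tau_1,\tau_2$ be their tautological cocones. Extend $Q$ to a presheaf $Q'$ on $C''$ at stage $U$ by setting
\[ Q'(v)=L\ten C''(v,w_k) \]
for each element $v$ with underlying object $w_k$. Hom-objects between such elements act by composition. For $c$ in $C$ the action is
\[ L\ten C''(v,w_k)\ten C''(c,v)\longrightarrow L\ten W(c)\xrightarrow{\;u_k\;}Q(c). \]
The remaining new actions have initial domain. This defines a presheaf because each $u_k$ is a morphism of presheaves.

Let $D=C''[Q']$, with new object $z$. The identity of $w_k$ gives $t_k\colon L\to D(w_k,z)$, and $t_k\cdot\tau_k=u_k$ by construction. Let $G\colon FC\to FD$ be a cocontinuous extension of the inclusion. By Lemma~\ref{lem:factor} we can write $\tau_k=s_k\cdot G\omega$, so that
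\[ u_k=(t_k\cdot s_k)\cdot G\omega\qquad\text{and}\qquad u_k\eta=(t_k\cdot s_k)\cdot G\lambda \]
as cocones in $FD$. Since $G\lambda$ is colimiting, $t_1\cdot s_1=t_2\cdot s_2$. Hence $u_1$ and $u_2$ agree as morphisms into $FD(-,z)|_C$, which is $Q$.
\end{proof}

Together with Theorem~\ref{thm:exist}, this proves the following.

\begin{thm}\label{thm:iff}
Let $\V$ have discrete categories, and let $\Phi$ be any class of weights. Then every $\V$-category has a free $\Phi$-cocompletion if and only if every weight in $\Phi$ is tame. In that case the free $\Phi$-cocompletion of $A$ is $\Phi A\subseteq\cP A$.\qed
\end{thm}

In particular, the universal property in Definition~\ref{def:free} forces the units to be dense and the cocontinuous extensions to be pointwise Kan extensions.

\begin{eg}
The theorem fails without discrete categories. Let $\bS$ be the opposite of the category of finite sets. Let $\V^n$ be the set of subsets of $n$, ordered by reverse inclusion, with $\ten=\cup$ and with reindexing by direct image. In any $\V$-category, the identity of an object $a$ forces the subset $A(a,a)\subseteq\e a\sqcup\e a$ to be empty. Composition with $A(a,a)$ and $A(b,b)$, at generic elements, then forces $A(a,b)$ to be empty. So all hom-objects are terminal and all cocones are colimiting.

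Let $\Phi$ consist of the weights on the unit $\V$-category $\delta1$; these are just the objects of the fibers. Then every $\V$-category is its own free $\Phi$-cocompletion. But (T1) fails, since $[R,Z]$ would have to be $Z\setminus R$, and direct images do not preserve differences.
\end{eg}

\section{Closed bases and small weights}\label{sec:closed}

We say $\V$ is \textbf{right closed} if each functor $-\ten R$ on a fiber has a right adjoint $[R,-]$, and these commute with reindexing. This is exactly (T1) for all weights on $\delta1$. For such a $\V$, condition (T2) can be stated without mentioning other $\V$-categories.

\begin{defn}
Let $J$ be a presheaf and $N$ a copresheaf on $B$, at the same stage. A \textbf{pairing} from $J,N$ to $Z$ is a family $J(b)\ten N(b)\to Z$ such that the two induced morphisms $J(b)\ten B(b',b)\ten N(b')\to Z$ agree. A \textbf{tensor product} $J\odot N$ is an object with a pairing from $J,N$ which, at all later stages, induces a bijection between morphisms $L\ten(J\odot N)\to Z$ and pairings from $L\ten J,N$ to $Z$.
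\end{defn}

For example, the action exhibits $J(b)$ as $J\odot B(b,-)$. If $\V$ is right closed, then $[N-,Z]$ is a presheaf, and a pairing from $J,N$ to $Z$ is the same as a morphism $J\to[N-,Z]$.

\begin{lem}\label{lem:pointwise}
Let $\V$ be right closed, $J$ a weight on $B$, and $f\colon B\to C$. Then $f_!J$ exists if and only if all the tensor products $J\odot C(c,f-)$ exist, and in that case
\[ (f_!J)(c)\cong J\odot C(c,f-). \]
\end{lem}
\begin{proof}
If $f_!J$ exists, then
\begin{align*}
\V^U(L\ten(f_!J)(c),Z)&\cong\Hom(L\ten f_!J,[C(c,-),Z])\\
&\cong\Hom(L\ten J,[C(c,f-),Z]),
\end{align*}
which is the universal property of the tensor product.

Conversely, put $W(c)=J\odot C(c,f-)$. Replacing $Z$ by $[R,Z]$ in the definition shows that $(J\odot N)\ten R\cong J\odot(N\ten R)$. So composition in $C$ makes $W$ a presheaf. A morphism $L\ten W\to Q$ is then a family $L\ten J(b)\ten C(c,fb)\to Q(c)$ which is a pairing in $b$ and a morphism of presheaves in $c$. By the Yoneda lemma, this is a morphism $L\ten J\to Qf$.
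\end{proof}

\begin{cor}\label{cor:closedtame}
Let $\V$ be right closed. If $[J,Q]$ and $J\odot N$ exist for all $Q$ and $N$ at all later stages, then $J$ is tame. The converse holds if $\V$ has discrete categories.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:pointwise}. For the converse, note that $N=C(z,f-)$ when $f\colon B\to C$ is the inclusion into the dual collage of $N$.
\end{proof}

\begin{defn}
We call $\V$ a \textbf{right $\kappa$-cosmos} if the following hold.
\begin{enumerate}
\item $\V$ is right closed.
\item The fibers have $\kappa$-small limits and colimits, preserved by reindexing, and each $L\ten-$ preserves these colimits.
\item For each projection $\pi\colon U\times Y\to U$ there are adjoints $\Sigma_Y\dashv\pi^*\dashv\Pi_Y$, commuting with reindexing in $U$, and the canonical maps $\Sigma_Y(\pi^*L\ten N)\to L\ten\Sigma_YN$ are invertible.
\end{enumerate}
\end{defn}

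\begin{thm}\label{thm:kappa}
If $\V$ is a right $\kappa$-cosmos, then all weights on $\kappa$-small $\V$-categories are tame, so every $\V$-category has a free $\kappa$-cocompletion. Conversely, if $\V$ has discrete categories and every $\kappa$-small $\V$-category has a free $\kappa$-cocompletion, then $\V$ is a right $\kappa$-cosmos.
\end{thm}
\begin{proof}
For the first claim we use the standard formulas, as in~\cite[\S5]{shulman}. Let $B$ be $\kappa$-small, and let $b,b'$ range over its objects. The hom $[J,Q]$ is the equalizer of the two maps
\begin{equation}\label{eq:end}
\prod_b\Pi_{\e b}[J(b),Q(b)]\rightrightarrows\prod_{b,b'}\Pi_{\e b\times\e b'}[J(b)\ten B(b',b),Q(b')]
\end{equation}
induced by the actions. Indeed, a map from $L$ to the left side is a family $L\ten J(b)\to Q(b)$, it equalizes the pair just when it is a morphism of presheaves, and the construction commutes with reindexing. Similarly $J\odot N$ is the coequalizer of
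\[ \coprod_{b,b'}\Sigma_{\e b\times\e b'}\big(J(b)\ten B(b',b)\ten N(b')\big)\rightrightarrows\coprod_b\Sigma_{\e b}\big(J(b)\ten N(b)\big), \]
since this construction commutes with reindexing and with $L\ten-$. Now apply Corollary~\ref{cor:closedtame} and Theorem~\ref{thm:exist}.

For the converse, observe that the proofs in \S\ref{sec:nec} use free cocompletions only of $\V$-categories obtained from $B$ or $C$ by adding at most three objects. So every weight $J$ on a $\kappa$-small $B$ satisfies (T1), and has pushforwards into $\kappa$-small $\V$-categories. Taking $B=\delta1$ shows that $\V$ is right closed. By the proof of Corollary~\ref{cor:closedtame}, all $J\odot N$ exist. We now take $J$ at stage $1$ with constant value $\I$, for three choices of $B$.

First let $B$ have a $\kappa$-small set of objects of extent $1$, with hom-objects $\I$ on the diagonal and $0$ elsewhere. Presheaves and copresheaves at stage $U$ are just tuples of objects of $\V^U$. The hom $[J,Q]$ is a product and $J\odot N$ is a coproduct. By their definitions, both are stable under reindexing and the latter is preserved by $L\ten-$.

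Next let $B$ have two such objects, but with one of the hom-objects between them changed to $\I+\I$. Since $\ten$ preserves this coproduct on both sides, presheaves and copresheaves are parallel pairs, and we take $J$ to be the pair of identities. This gives equalizers and coequalizers with the same stability properties.

Finally let $B$ have one object, of extent $Y$, with hom-object $E_Y$. By Definition~\ref{def:discrete}\ref{d2}, presheaves and copresheaves at stage $U$ are just objects of $\V^{U\times Y}$, and the axioms for morphisms and pairings hold automatically. Thus $[J,Q]$ represents $L\mapsto\V^{U\times Y}(\pi^*L,Q)$, and $L\ten(J\odot N)$ represents $Z\mapsto\V^{U\times Y}(\pi^*L\ten N,\pi^*Z)$, at all later stages. These are the required $\Pi_YQ$ and $\Sigma_YN$.
\end{proof}

A $\kappa$-complete and $\kappa$-cocomplete indexed cosmos is a right $\kappa$-cosmos. So by Remark~\ref{rmk:compare}, Theorem~\ref{thm:kappa} contains Shulman's theorem, and shows exactly which parts of its hypothesis are needed.

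\begin{eg}\label{eg:finset}
A tame weight can be larger than the completeness of the base suggests. Let $\bS$ be terminal, let $\V$ be the category of finite sets, and let $J$ be the terminal presheaf on the ordered set $\omega_1$. The colimit of an $\omega_1$-chain of finite sets is finite, since countably many distinct elements would all come from a single term. The limit of a dual chain is finite, since countably many distinct threads would be separated by a single term. So $J$ is tame. Hence finite colimits and colimits of $\omega_1$-chains can together be adjoined freely to any category with finite hom-sets, and the hom-sets remain finite.
\end{eg}

\section{Large weights}\label{sec:large}

In this section $\V$ is a right $\infty$-cosmos whose fibers are locally small, well-powered and co-well-powered. Examples are any locally presentable closed symmetric monoidal category, its naive indexing over $\Set$, and the self-indexing of a Grothendieck topos. Call a $\V$-category \textbf{moderate} if it has at most $\infty$ objects. This is the usual size of a large category.

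Reindexing, and tensoring on either side, preserve small colimits. So small colimits of presheaves at a given stage are computed objectwise. By considering cokernel pairs, we see that a morphism of presheaves is an epimorphism just when its components are, and that reindexing and tensoring preserve epimorphisms.

Let $J$ be a presheaf on $B$, and let $i\colon B_0\to B$ be the inclusion of a full sub-$\V$-category with a small set of objects. By Theorem~\ref{thm:kappa} there is a counit $e\colon i_!(Ji)\to J$. By Lemma~\ref{lem:pointwise} its components are the maps $Ji\odot B(b,i-)\to J(b)$ given by the action, so they are invertible for $b$ in $B_0$.

\begin{defn}
The presheaf $J$ is \textbf{small} if $e$ is invertible for some such $B_0$, and \textbf{petty} if $e$ is an epimorphism for some such $B_0$.
\end{defn}

By naturality of $e$, the petty presheaves are exactly the epimorphic quotients of small ones.

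\begin{thm}\label{thm:petty}
For a presheaf $J$ on a moderate $\V$-category $B$, the following are equivalent.
\begin{enumerate}
\item\label{p1} $J$ is tame.
\item\label{p2} $\Hom(J,Q)$ is a small set for every presheaf $Q$ at the same stage as $J$.
\item\label{p3} $J$ is petty.
\end{enumerate}
\end{thm}
\begin{proof}
Let $J$ have stage $X$. Write $B$ as the union of an increasing chain $(B_\alpha)_{\alpha<\infty}$ of full sub-$\V$-categories with small sets of objects. Let $i_\alpha$ be the inclusions and $e_\alpha$ the counits.

\ref{p1}$\Rightarrow$\ref{p2}. We have $\Hom(J,Q)\cong\V^X(\I,[J,Q])$, which is small.

\ref{p2}$\Rightarrow$\ref{p3}. Suppose $J$ is not petty. Let $p_\alpha,q_\alpha\colon J\to K_\alpha$ be the cokernel pair of $e_\alpha$, with common retraction $r_\alpha$. Then $p_\alpha\neq q_\alpha$ for every $\alpha$. At any one object of $B$, the component of $p_\alpha$ is invertible for all but a small set of $\alpha$. So the wide pushout of all the $p_\alpha$ exists objectwise, and is preserved by reindexing and tensoring. It is therefore a wide pushout $Q$ of presheaves, with coprojections $k_\alpha\colon K_\alpha\to Q$.

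For each $\alpha$, define $h_\alpha\colon Q\to K_\alpha$ by $h_\alpha k_\alpha=1$ and $h_\alpha k_\beta=p_\alpha r_\beta$ for $\beta\neq\alpha$. These are compatible, since each restricts to $p_\alpha$ on $J$. For $\beta\ne\alpha$ we have
\[ h_\alpha k_\alpha q_\alpha=q_\alpha\neq p_\alpha=h_\alpha k_\beta q_\beta. \]
So the $k_\alpha q_\alpha$ are $\infty$ distinct morphisms $J\to Q$.

\ref{p3}$\Rightarrow$\ref{p1}. Choose the chain so that $e_0$ is an epimorphism. It remains one at every later stage $U$. Given $Q$ and $N$ at stage $U$, put
\[ H_\alpha=[Ji_\alpha,Qi_\alpha],\qquad W_\alpha=Ji_\alpha\odot Ni_\alpha. \]
Consider a morphism $u\colon L\ten Ji_\alpha\to Qi_\alpha$. Its component at $b$, precomposed with the epimorphism $L\ten e_0$, corresponds to the pairing
\[ L\ten J(b_0)\ten B(b,b_0)\xrightarrow{u\ten1}Q(b_0)\ten B(b,b_0)\to Q(b), \]
where $b_0$ ranges over $B_0$. So $u$ is determined by its restriction to $B_0$, which means that $H_\alpha\to H_0$ is a monomorphism. In the same way, precomposing with the epimorphism $e_0\ten N(b)$ shows that a pairing on $B_\alpha$ is determined by its restriction to $B_0$. So $W_0\to W_\alpha$ is an epimorphism.

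As $\V^U$ is well-powered and co-well-powered and $\infty$ is regular, there is an $\alpha$ such that $H_\beta\to H_\alpha$ and $W_\alpha\to W_\beta$ are invertible for all $\beta\geq\alpha$. They stay so after reindexing. At any stage, a morphism or pairing on $B$ is a compatible system of morphisms or pairings on the $B_\beta$. Hence $H_\alpha=[J,Q]$ and $W_\alpha=J\odot N$, and $J$ is tame by Corollary~\ref{cor:closedtame}.
\end{proof}

\begin{cor}\label{cor:petty}
For moderate $A$, the $\V$-category $\cP A$ consists of the petty presheaves, and is the free cocompletion of $A$ under petty weights on moderate $\V$-categories. If $\V$ has discrete categories and $\Phi$ is a class of weights on moderate $\V$-categories, then free $\Phi$-cocompletions exist if and only if every weight in $\Phi$ is petty.
\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:exist}, \ref{thm:iff} and~\ref{thm:petty}.
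\end{proof}

\begin{rmk}
This universal property applies to the familiar cocomplete categories. Suppose $C$ has all colimits weighted on $\infty$-small $\V$-categories, and the underlying category of each $C^X$ is co-well-powered. For $J$ petty as above and $f\colon B\to C$, the last part of the proof shows that the colimits $Ji_\alpha*fi_\alpha$ form a chain of quotients of $Ji_0*fi_0$. Its eventual value is $J*f$.
\end{rmk}

\begin{eg}
Let $\bS$ be terminal and $\V=\Set$. Let $B$ have objects $t$ and $s_\alpha$ for $\alpha<\infty$, with two arrows from each $s_\alpha$ to $t$. The terminal presheaf $J$ is a quotient of $B(-,t)$, hence petty. It is the weight for joint coequalizers of $\infty$ parallel pairs. If $Q$ is small, then for all large $\alpha$ the two maps $Q(t)\to Q(s_\alpha)$ are the injections into $Q(t)+Q(t)$, so there is no morphism $J\to Q$. Thus $J$ is not small, and the category of small presheaves on $B$ lacks $J$-colimits. So $\cP B$ is strictly larger than the cocompletion $\cP_\infty B$ of~\cite{shulman}.
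\end{eg}

\begin{eg}
The bound on $B$ in Theorem~\ref{thm:petty} is sharp. For $\V=\Set$, the argument of Example~\ref{eg:finset} shows that the terminal presheaf on the successor cardinal $\infty^+$ is tame. It is not petty, because no small subset of $\infty^+$ is cofinal.
\end{eg}

\section{KZ doctrines}\label{sec:kz}

So far a class of weights has been given in advance. We now recognize free cocompletions without reference to weights at all. We use the description of KZ doctrines, or lax-idempotent pseudomonads, by left extensions. It is a rewording of the definition of Marmolejo and Wood~\cite[Definition~3.1]{mw}.

\begin{defn}
Suppose given a $\V$-functor $y_A\colon A\to TA$ for each $\V$-category $A$. Call $G\colon TA\to TC$ a \textbf{homomorphism} if, for every $H\colon TA\to TC$, each transformation $Gy_A\Rightarrow Hy_A$ extends uniquely to a transformation $G\Rightarrow H$. These data form a \textbf{KZ doctrine} if identities and composites of homomorphisms are homomorphisms, and every $A\to TC$ is isomorphic to $Gy_A$ for some homomorphism $G$. For $f\colon A\to C$ we write $Tf$ for a homomorphism extending $y_Cf$.

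We call the doctrine \textbf{full} if each $y_A$ is fully faithful, and $Tf$ is fully faithful whenever $f$ is.
\end{defn}

\begin{prop}\label{prop:isfull}
For any class $\Phi$ of tame weights, $A\mapsto\Phi A$ is a KZ doctrine. If $\V$ is right closed, it is full.
\end{prop}
\begin{proof}
Let $G\colon\Phi A\to\Phi C$ be $\Phi$-cocontinuous. By Theorem~\ref{thm:exist}, $GP=P*Gy$. A transformation $Gy\Rightarrow Hy$ gives cocones $P\to\Phi C(Gy-,HP)$, and so extends uniquely. Thus $\Phi$-cocontinuous $\V$-functors are homomorphisms. By uniqueness of left extensions, they are the only ones, and the axioms follow.

For $f\colon A\to C$, Proposition~\ref{prop:colim} shows that $f_!$ restricts to a $\Phi$-cocontinuous $\V$-functor $\Phi A\to\Phi C$ extending $yf$. If $\V$ is right closed and $f$ is fully faithful, Lemma~\ref{lem:pointwise} gives $(f_!Q)(fa)\cong Q\odot A(a,-)\cong Q(a)$. Hence $[f_!P,f_!Q]\cong[P,(f_!Q)f]\cong[P,Q]$.
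\end{proof}

For the converse, let $\V$ have discrete categories and let $T$ be a full KZ doctrine. We adopt the conventions of Remark~\ref{rmk:strict}. For an element $p$ of $TA$, put $Np=TA(-,p)|_A$, and let $\omega_p$ be its identity, regarded as a cocone with vertex $p$. The main point is that the left extensions of $T$ are automatically pointwise.

\begin{prop}\label{prop:dense}
For every homomorphism $G\colon TA\to TC$ and every element $p$ of $TA$, the cocone $G\omega_p$ is colimiting.
\end{prop}
\begin{proof}
Since $p$ can be reindexed, it is enough to consider cocones at the stage $X$ of $p$. Fix a parameter $L\in\V^X$ and write $\omega=\omega_p$. Let $A'=A[L\ten Np]$, with new object $z$ and tautological cocone $\tau$. We first factor $\tau$.

Let $D$ consist of $A$ and a disjoint copy of $TA$, with full inclusions $i\colon A\to D$ and $j\colon TA\to D$, and with
\[ D(ia,jq)=TA(a,q),\qquad D(jq,ia)=0. \]
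Composition is that of $TA$. There is a $\V$-functor $\pi\colon D\to TA$ with $\pi i=y_A$ and $\pi j=1$. The identities of $A$ give a transformation $\xi\colon i\Rightarrow j|_A$ with $\pi\xi=1$. Let $D'=D[L\ten D(-,jp)]$. Its full sub-$\V$-category on $iA$ and the new object is $A'$, so we call that object $z$ again. The identity of $jp$ gives $m\colon L\to D'(jp,z)$, and
\[ \tau=m\cdot j\omega\cdot\xi. \]

Let $H\colon TA\to TA'$ and $H'\colon TA'\to TD'$ be homomorphisms extending the inclusions. Regard $j$ as a $\V$-functor $TA\to TD'$. Since $H'H$ is a homomorphism, $\xi$ extends to $\bar\xi\colon H'H\Rightarrow j$. Since $T$ is full, $H'$ is fully faithful, so there is a unique $\sigma\colon L\to TA'(Hp,z)$ with
\[ H'\sigma=m\cdot\bar\xi_p. \]
Naturality of $\bar\xi$ gives $H'(\sigma\cdot H\omega)=m\cdot j\omega\cdot\xi=H'\tau$. Hence $\sigma\cdot H\omega=\tau$.

Now let $\gamma\colon L\ten Np\to TC(G-,e)|_A$ be any cocone. It determines a $\V$-functor $A'\to TC$, which we extend to a homomorphism $K\colon TA'\to TC$. Let $\theta\colon G\Rightarrow KH$ be the transformation which is the identity on $A$, and put $t_\gamma=K\sigma\cdot\theta_p$. Then
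\[ t_\gamma\cdot G\omega=K\sigma\cdot KH\omega=K\tau=\gamma. \]

It remains to show that any $t\colon L\to TC(Gp,e)$ with $t\cdot G\omega=\gamma$ equals $t_\gamma$. The $\V$-functor $G\pi$ and the cocone
\[ L\ten D(-,jp)\xrightarrow{t\ten G\pi}TC(Gp,e)\ten TC(G\pi-,Gp)\longrightarrow TC(G\pi-,e) \]
determine a $\V$-functor $D'\to TC$, which agrees with $K$ on $A'$. Extend it to a homomorphism $K'\colon TD'\to TC$. Then $K'm=t$, $K'j=G$ and $K'\xi=1$. Let $\psi\colon K\Rightarrow K'H'$ be the transformation which is the identity on $A'$. The composite
\[ G\overset{\theta}{\Longrightarrow}KH\overset{\psi H}{\Longrightarrow}K'H'H\overset{K'\bar\xi}{\Longrightarrow}K'j=G \]
is the identity on $A$, and hence is the identity, because $G$ is a homomorphism. Since $\psi_z$ is an identity, naturality of $\psi$ gives $K\sigma=K'H'\sigma\cdot\psi_{Hp}$. Therefore
\[ t_\gamma=K'H'\sigma\cdot\psi_{Hp}\cdot\theta_p=t\cdot K'\bar\xi_p\cdot\psi_{Hp}\cdot\theta_p=t.\qedhere \]
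\end{proof}

\begin{thm}\label{thm:kz}
Let $\V$ have discrete categories and let $T$ be a full KZ doctrine. Let $\Phi$ be the class of all presheaves $Np$, for all $A$ and all elements $p$ of $TA$. Then these weights are tame, and $N$ is an equivalence $TA\simeq\Phi A$ under $A$. Consequently, if $\V$ is also right closed, a KZ doctrine is a free cocompletion under some class of weights if and only if it is full.
\end{thm}
\begin{proof}
Every $\V$-functor $B\to TC$ extends to a homomorphism, so $TC$ is $\Phi$-cocomplete by Proposition~\ref{prop:dense}. Since homomorphisms compose, the same proposition shows that they are $\Phi$-cocontinuous.

Given a presheaf $Q$ on $A$, let $G\colon TA\to T(A[Q])$ be a homomorphism extending the inclusion. Proposition~\ref{prop:dense} gives
\[ T(A[Q])(Gp,z)\cong[Np,Q], \]
as presheaves in $p$. So the weights in $\Phi$ satisfy (T1). Next let $J\in\Phi$ be a weight on $B$, let $d\colon B\to TA$, and let $\ell=J*d$. Since $G$ preserves this colimit, its cocone induces bijections
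\begin{equation}\label{eq:nerve}
\Hom(L\ten N\ell,Q)\cong\V^U\big(L,T(A[Q])(G\ell,z)\big)\cong\Hom(L\ten J,[Nd-,Q]).
\end{equation}
When $d$ is a $\V$-functor $f\colon B\to A\subseteq TA$, we have $[Nf-,Q]\cong Qf$, so~\eqref{eq:nerve} says $N\ell=f_!J$. Thus the weights in $\Phi$ are tame.

We now have a $\V$-functor $N\colon TA\to\cP A$ extending $y$. It is fully faithful by Proposition~\ref{prop:dense} with $G=1$, and $\Phi$-cocontinuous by~\eqref{eq:nerve}. Its essential image therefore contains $\Phi A$. Conversely, each $Np=Np*y$ lies in $\Phi A$, because $Np\in\Phi$. So $TA\simeq\Phi A$. The last statement follows from this, Theorem~\ref{thm:iff} and Proposition~\ref{prop:isfull}.
\end{proof}

Thus, over a right closed base with discrete categories, $\cP$ is the largest full KZ doctrine. In the situation of \S\ref{sec:large}, this describes the petty presheaves on a moderate $\V$-category without mentioning weights or colimits.

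\begin{eg}
Neither half of fullness can be omitted, even for $\V=\Set$ with $\bS$ terminal. The doctrine constant at the terminal category preserves fully faithful functors, but its units are not fully faithful.

For the other half, let $TA$ be $A$ with a new initial object adjoined to each connected component. A functor $A\to TC$ has a left extension to $TA$, which sends each new object to the new object of the relevant component of $TC$. Functors preserving the new objects are closed under composition, so this is a KZ doctrine, and its units are fully faithful. However, if $f$ is the full inclusion of $\{a,b\}$ into $a\to c\leftarrow b$, then $Tf$ identifies the two new objects, and so is not full. By Theorem~\ref{thm:kz}, $T$ is not the free cocompletion under any class of weights.
\end{eg}

\end{document}
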